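# Rotating vortex patches of maximal energy in a disk: finiteness, uniqueness and quantitative orbital stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wan, Wang and Zhan constructed rotating vortex patches in the unit disk by maximizing energy plus angular momentum, and proved that the set of all maximizers is stable. For every vorticity strength $\lambda$ and every angular velocity $\Omega$, we prove that this set consists of finitely many rotation orbits of smooth patches, and that each orbit is stable with a Hölder modulus. For $\lambda\ge17$ the centred disk ceases to be the maximizer exactly at $\Omega=1/(2\pi)$. The maximizer is unique up to rotation throughout the range $1/(2\pi)<\Omega\le c\sqrt\lambda$. The order $\sqrt\lambda$ is optimal, and for every $\lambda$ uniqueness fails at some $\Omega$.

## 1. Introduction

Let $D\subset\mathbb R^2=\mathbb C$ be the unit disk. We write $G$ both for its Green function
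$$G(x,y)=\frac1{2\pi}\ln\frac{|1-x\bar y|}{|x-y|}$$
and for the Green operator. For $\lambda>1/\pi$ and $\Omega\in\mathbb R$, let $\mathcal S$ be the set of maximizers of
$$\mathcal E(\omega)=\frac12\int_D\omega\,G\omega+\frac\Omega2\int_D|x|^2\omega
\quad\text{on}\quad K_\lambda=\Big\{0\le\omega\le\lambda,\ \int_D\omega=1\Big\}.$$
An *orbit* is the set of all rotations of one function. Put
$$\varepsilon=(\pi\lambda)^{-1/2},\qquad \kappa=2\pi\Omega,\qquad \delta=\kappa\varepsilon .$$
The *centred disk* is the patch on $\{|x|<\varepsilon\}$. The *annulus* is the patch on $\{1-\varepsilon^2<|x|^2<1\}$.

### Known results

For $\Omega>0$, Cao, Wan, Wang and Zhan [1] proved that maximizers exist and are patches rotating with angular velocity $\Omega$ under the Euler flow. For fixed $\Omega$ and $\lambda\to\infty$, they showed that maximizers concentrate at a point vortex with a Rankine profile. They also proved that the whole set $\mathcal S$ is stable in $L^p$ for $3/2\le p<\infty$. This does not give orbital stability of an individual rotating patch, because a solution could drift along $\mathcal S$.

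The non-rotating problem goes back to Turkington [2], and local uniqueness of its concentrated solutions is due to Cao, Guo, Peng and Yan [3]. Recently Cao, G. Wang and Y. Wang [4] proved that, for $\Omega=0$ and every $\lambda$, maximizers in a Jordan domain have analytic boundary. In a smooth convex domain they proved that the maximizers are finite in number and Lyapunov stable.

In the disk, rotating patches are radial when $\Omega\notin(0,\lambda/2)$ [5], and circular patches are stable [6]. A local branch of one-fold patches bifurcates from the centred disk at $\Omega=1/(2\pi)$ [7]. For the corners that general rotating patches may have, see [8].

### New results

Call a solution $\omega\in C([0,\infty);L^p(D))$ of the Euler equations *conservative* if $\mathcal E(\omega(t))$ and the distribution function of $\omega(t)$ are independent of $t$. Yudovich solutions are conservative for every $1<p<\infty$. For $3/2\le p<\infty$, so is every weak solution in $L^\infty_tL^p_x$ (Burton [9]; see [1, Theorem A]).

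**Theorem 1.** Let $\lambda>1/\pi$ and $\Omega\in\mathbb R$ be arbitrary.

**(a)** Every maximizer is $\lambda1_A$, where $\partial A\cap D$ is a finite union of disjoint $C^\infty$ Jordan curves in $D$. In particular, the free boundary does not reach $\partial D$.

**(b)** $\mathcal S$ is a finite union of orbits.

**(c)** There are $C>0$ and $\gamma\in(0,1)$, depending on $\lambda$ and $\Omega$, such that
$$\operatorname{dist}_{L^1}(\omega,\mathcal S)\le C\Big(\max_{K_\lambda}\mathcal E-\mathcal E(\omega)\Big)^\gamma\qquad\text{for all }\omega\in K_\lambda .$$

**(d)** Let $1<p<\infty$ and $\omega_*\in\mathcal S$. Every conservative solution with $\|\omega(0)-\omega_*\|_p$ sufficiently small satisfies
$$\sup_{t\ge0}\ \min_{\theta}\|\omega(t)-\omega_*(e^{i\theta}\cdot)\|_p\le C_{\lambda,\Omega,p}\,\|\omega(0)-\omega_*\|_p^{\gamma/p}.$$

**Theorem 2.** There is an absolute constant $\delta_0>0$ such that the following hold.

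**(a)** If $\lambda\ge17$ and $\Omega\le1/(2\pi)$, the centred disk is the only maximizer. If $\Omega>1/(2\pi)$, it is not a maximizer for any $\lambda$.

**(b)** If $\Omega>1/(2\pi)$ and $\delta\le\delta_0$, then $\mathcal S$ is a single non-radial orbit. The maximizer with centroid $X>0$ has boundary $\{X+\varepsilon(1+\eta(\theta))e^{i\theta}\}$, where
$$X^2=\Big(1-\frac1\kappa\Big)\Big(1+O\big(\delta^4/\kappa\big)\Big),\qquad
\|\eta+\delta^2X^2\cos2\theta\|_{C^1}=O(\delta^3X^2),$$
with absolute implied constants.

**(c)** If $\delta\ge4$, the annulus is the only maximizer.

**(d)** For every $\lambda>1/\pi$ there is $\Omega\in(0,\lambda/2)$ for which $\mathcal S$ contains at least two orbits. One consists of patches compactly contained in $D$, and the other of patches containing a collar of $\partial D$.

By Theorem 2(d), finiteness in Theorem 1(b) cannot be improved to uniqueness. Since $\delta=2\Omega\sqrt{\pi/\lambda}$, parts (a), (c) and (d) also show that the range in (b) is optimal up to the value of $\delta_0$. We do not optimize $\gamma$ or the number $17$, and we do not count the orbits for $\delta_0<\delta<4$.

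### Methods and credit

The use of the second variation to prove regularity comes from Chanillo, Kenig and To [10] and from [4]. The combination of a nodal count with a Pohozaev identity goes back to Lin [11]. It is combined with analytic reduction to prove finiteness in [4]. We also use polarization, the test function of Aftalion and Pacella [12], and a Łojasiewicz–Simon type argument. Step 1 of Section 7 adapts Turkington's diameter estimate.

Rotation creates three difficulties absent from [4]. The source of the relative stream function changes sign, so the maximum principle does not keep the free boundary off the wall. The normal derivative at the wall also changes sign. Finally, the problem is degenerate at $\Omega=1/(2\pi)$, and Theorem 2(b) is uniform up to that value.

### Standard facts used

* **Elliptic estimates.** $G$ maps $L^q$ to $W^{2,q}$ for $1<q<\infty$. For bounded $f$, $\nabla Gf$ has modulus of continuity $Cr\ln(1/r)$ on $\bar D$ for small $r$.
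* **Riesz's inequality** [13]. For nonincreasing $k$, disks maximize $\iint_{A\times A}k(|x-y|)$ among bounded sets of given area. Among compactly supported probability densities $\rho\le(\pi\varepsilon^2)^{-1}$, the maximum of $-\iint\ln|x-y|\,\rho(x)\rho(y)$ is $\ln(1/\varepsilon)+1/4$, attained only by uniform disks of radius $\varepsilon$ (see also [2, Lemma 4.2]).
* **Talenti's bound** [14]. If $-\Delta u\le1$ in a bounded open set $O$ and $u=0$ on $\partial O$, then $u\le|O|/(4\pi)$.
* **Layer potentials** [15, Chapter 4]. On a $C^{j,\vartheta}$ boundary, with $j\ge1$ and $0<\vartheta<1$, the single layer potential maps $C^{j-1,\vartheta}$ densities boundedly to functions that are $C^{j,\vartheta}$ up to the boundary from each side.

By the bathtub principle, every $\rho\in K_\lambda$ also satisfies
$$\int\frac{\rho(y)}{|x-y|}\,dy\le\frac2\varepsilon .\tag{1}$$

## 2. Normalization and symmetry

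Put $w=\omega/\lambda$, $m=\varepsilon^2$ and $a=2\Omega/\lambda=\kappa m$. Since $G1=(1-|x|^2)/4$, the problem is equivalent to maximizing
$$F(w)=\frac12\int_D|\nabla v_w|^2,\qquad v_w=G(w-a),\qquad\text{on}\quad \mathcal K=\Big\{0\le w\le1,\ \int_D w=\pi m\Big\}.$$
We also write $\mathcal S$ for the set of maximizers of $F$.

The functional $F$ is weak-* continuous and strictly convex. Maximizers therefore exist and are extreme points of $\mathcal K$, that is, characteristic functions.

A maximizer $w$ also maximizes $w'\mapsto\int v_ww'$ on $\mathcal K$. Hence there is $\mu$ such that $w=1$ on $\{v_w>\mu\}$ and $w=0$ on $\{v_w<\mu\}$. This $\mu$ is unique, because $v_w$ is continuous and $D$ is connected. Set
$$\psi=v_w-\mu .$$

In $\mathcal K$, weak-* convergence to a characteristic function implies $L^1$ convergence. This gives the following compactness property.

**(C)** If $a_j\to a$ and $\max F_{a_j}-F_{a_j}(w_j)\to0$, then a subsequence of $w_j$ converges in $L^1$ to a maximizer $w$ of $F_a$, and $v_{w_j}\to v_w$ in $C^1(\bar D)$. If the $w_j$ are maximizers, then also $\mu_j\to\mu$.

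The *involution* $w\mapsto1-w(-\,\cdot)$ identifies the problems with parameters $(m,a)$ and $(1-m,1-a)$. It sends $\psi$ to $-\psi(-\,\cdot)$ and $\mu$ to $-\mu$, and it preserves $\int xw$.

For $\rho\in K_\lambda$ let $M_n=\int x^n\rho$ be the complex moments. Expanding $\ln|1-x\bar y|$ and using Abel summation gives
$$4\pi\mathcal E(\rho)=-\iint\ln|x-y|\,\rho(x)\rho(y)-\sum_{n\ge1}\frac{|M_n|^2}{n}+\kappa\int|x|^2\rho .\tag{2}$$

If $a\le0$, the centred disk maximizes each of the three terms, and it is the only common maximizer of the first two. So it is the only maximizer. In this case $\psi_r<0$ for $0<r\le1$, and $\mu>0$. By the involution, the annulus is the only maximizer if $a\ge1$, and then $\mu<0$.

**Until the end of Section 4 we assume $0<a<1$ and fix a maximizer $w$.** Almost everywhere on $\{\psi=0\}$ we have $w-a=-\Delta\psi=0$. Since $w$ takes only the values $0$ and $1$, this set is null. Thus
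$$w=1_A,\quad A=\{\psi>0\},\qquad -\Delta\psi=1_{\{\psi>0\}}-a\ \text{ in }D,\qquad \psi=-\mu\ \text{ on }\partial D .$$
Call a maximizer *normalized* if its centroid $X$ lies in $[0,\infty)$.

**Lemma 3.** Let $w$ be normalized. If $X=0$, then $w$ is radial. If $X>0$, then $\psi$ is even in $x_2$, and:

1. for $0<r<1$, $\psi(re^{i\theta})$ is strictly decreasing in $\theta\in[0,\pi]$;
2. $\psi_r(e^{i\theta})$ is strictly increasing on $[0,\pi]$ and takes both signs.

*Proof.* Let $e$ be a unit vector, $H=\{x\in D:x\cdot e>0\}$, and let $x^e$ be the reflection of $x$ in $e^\perp$. Split $w-a$ into its even part $f_0$ and odd part $f_1$. Then
$$F(w)=\frac12\int f_0\,Gf_0+\iint_{H\times H}\big(G(x,y)-G(x,y^e)\big)f_1(x)f_1(y).$$
The last kernel is the Green function of $H$, so it is positive. Replacing $f_1$ by $|f_1|$ in $H$ only exchanges values of $w$ at mirror points, and so stays in $\mathcal K$. Hence $f_1$ has one sign in $H$.

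Since $\pi m\,X\cdot e=2\int_H(x\cdot e)f_1$, we get $f_1=0$ whenever $X\cdot e=0$. This proves the symmetry statements. If $X\cdot e>0$, then $f_1\ge0$ and $f_1\not\equiv0$ in $H$, so $\psi(x)>\psi(x^e)$ in $H$.

Given $0\le\theta_1<\theta_2\le\pi$, apply this to the line of angle $(\theta_1+\theta_2)/2$. We obtain assertion 1, and Hopf's lemma gives $\psi_r(e^{i\theta_1})<\psi_r(e^{i\theta_2})$.

Finally, since $\psi$ is constant on $\partial D$,
$$\frac12\int_{\partial D}\psi_r^2\cos\theta=\int_D\Delta\psi\,\partial_1\psi=-\int_D\partial_1(\psi_+-a\psi)=0 .$$
If $\psi_r$ did not take both signs, $\psi_r^2$ would be strictly monotone on $[0,\pi]$ and the left side would be nonzero. ∎

## 3. The free boundary

Let $R(s,y)=(s+y)_+-(s+y)1_{\{s>0\}}$. As a function of $y$, it is convex, nonnegative and zero at $y=0$.

**Lemma 4.** For every bounded $\varphi\in H^1_0(D)$ there is $b$ with $|b|\le\|\varphi\|_\infty$ such that
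$$\int_DR(\psi,\varphi-b)\le\frac12\int_D|\nabla\varphi|^2 .\tag{3}$$

*Proof.* Choose $b$ and $w'\in\mathcal K$ with $w'=1$ on $\{\psi+\varphi>b\}$ and $w'=0$ on $\{\psi+\varphi<b\}$. By Dirichlet's principle,
$$\begin{aligned}
F(w)\ge F(w')&\ge\int(w'-a)(v_w+\varphi)-\frac12\int|\nabla(v_w+\varphi)|^2\\
&=F(w)+\int(w'-w)(\psi+\varphi-b)-\frac12\int|\nabla\varphi|^2 .
\end{aligned}$$
The middle integrand in the last line is $R(\psi,\varphi-b)$. Truncating $b$ to $[-\|\varphi\|_\infty,\|\varphi\|_\infty]$ does not increase it. ∎

**Lemma 5.** $\nabla\psi\neq0$ on $\Gamma:=\{x\in D:\psi(x)=0\}$.

*Proof.* For $O\subset D$ let
$$\mathfrak m_\pm(O)=\liminf_{t\downarrow0}\,t^{-1}\big|O\cap\{0<\pm\psi<t\}\big| .$$
Since $\int_OR(\psi,\mp t)=\int_0^t|O\cap\{0<\pm\psi<s\}|\,ds$, we have
$$\liminf_{t\downarrow0}\,t^{-2}\int_OR(\psi,\mp t)\ge\tfrac12\mathfrak m_\pm(O).\tag{4}$$

Suppose $x_0\in\Gamma$ and $\nabla\psi(x_0)=0$, and write $B_r=B_r(x_0)$. We claim that, possibly after the involution, $\mathfrak m_-(B_r)=\infty$ for every small $r$.

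*Case 1: $\psi$ takes both signs on every small circle $\partial B_s$.* On this circle $|\nabla\psi|\le Cs\ln(1/s)$. For small $t$, the part of the circle where $-t<\psi<0$ therefore has length at least $t/(Cs\ln(1/s))$. Fatou's lemma gives
$$\mathfrak m_-(B_r)\ge\int_0^r\frac{ds}{Cs\ln(1/s)}=\infty .$$

*Case 2: otherwise.* After the involution we may assume $\psi\ge0$ on $\partial B_{s_j}$ for some $s_j\to0$. If $\psi\ge0$ in $B_{s_j}$, then $-\Delta\psi=1-a>0$ there, which contradicts $\psi(x_0)=0$. So each $B_{s_j}$ contains a component of $\{\psi<0\}$, and each $B_r$ contains infinitely many.

Let $O$ be such a component and put $O_s=O\cap\{\psi<-s\}$. For almost every small $s>0$, the isoperimetric and Cauchy–Schwarz inequalities give
$$4\pi|O_s|\le\int_{\partial O_s}|\nabla\psi|\int_{\partial O_s}\frac1{|\nabla\psi|}=a|O_s|\int_{\partial O_s}\frac1{|\nabla\psi|}.$$
By the coarea formula, $\mathfrak m_-(O)\ge4\pi/a$. Summing over components proves the claim.

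Next choose a segment that avoids $x_0$ and joins a point where $\psi>0$ to a point where $\psi<0$. Since $\psi$ is Lipschitz, integration over nearby parallel segments shows that $\mathfrak m_+(D\setminus B_{r_0})>0$ for some ball $B_{r_0}\subset D$.

For $r<r_0$, let $\varphi$ be the logarithmic cutoff equal to $1$ on $B_r$ and to $0$ outside $B_{r_0}$. Apply (3) to $t\varphi$. If $b\le t/2$, the left side is at least $\int_{B_r}R(\psi,t/2)$. If $b\ge t/2$, it is at least $\int_{D\setminus B_{r_0}}R(\psi,-t/2)$. Dividing by $t^2$ and using (4) and the claim, we obtain
$$\tfrac18\mathfrak m_+(D\setminus B_{r_0})\le\tfrac12\int|\nabla\varphi|^2=\frac{\pi}{\ln(r_0/r)} .$$
This is false for small $r$. ∎

Thus $\Gamma$ is locally a $C^{1,\vartheta}$ curve. The measure
$$\sigma=|\nabla\psi|^{-1}\,\mathcal H^1|_\Gamma$$
is locally finite in $D$, and $\nabla w=(\nabla\psi)\sigma$. Define
$$V=H^1_0(D)\cap C(\bar D),\qquad Q(\varphi,\zeta)=\int\nabla\varphi\cdot\nabla\zeta-\int\varphi\zeta\,d\sigma,\qquad Q(\varphi)=Q(\varphi,\varphi).$$

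Apply (3) to $t\varphi$ with $\varphi\in V$, and call the resulting constant $tb_t$. Along a subsequence, $b_t\to b$ as $t\downarrow0$. Use $\psi$ as a local coordinate near $\Gamma$, together with $\int_{\mathbb R}R(s,y)\,ds=y^2/2$. For $\chi\in C_c(D)$ this gives
$$t^{-2}\int\chi\,R\big(\psi,t(\varphi-b_t)\big)\to\frac12\int\chi(\varphi-b)^2d\sigma .$$
Letting $\chi\uparrow1$, we find that for every $\varphi\in V$ there is $b$ with
$$\int(\varphi-b)^2\,d\sigma\le\int|\nabla\varphi|^2 .\tag{5}$$
In particular,
$$Q(\varphi)\ge0\quad\text{if }\varphi\in V,\ \ \Gamma\cap\operatorname{supp}\varphi\text{ is compact, and }\int\varphi\,d\sigma=0 .\tag{6}$$

A *Jacobi field* is a function $\varphi\in H^1(D)\cap C(\bar D)$ with $-\Delta\varphi=\varphi\sigma$ in $D$. By mollification, $Q(\varphi,\zeta)=0$ for every compactly supported $\zeta\in V$. If $\Gamma$ is compact, this extends to all $\zeta\in V$. Differentiating the equation for $\psi$ shows that
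$$\partial_1\psi,\qquad\psi_\theta,\qquad Z=x\cdot\nabla\psi-2\psi$$
are Jacobi fields. For $Z$ one uses $\psi=0$ on $\Gamma$.

**Proposition 6.** Every maximizer has $\mu\ne0$. A radial maximizer is the centred disk or the annulus. If it is the centred disk, then $a\le m$.

*Proof.* Let $w$ be radial, and suppose $\psi_r(r_0)=0$ for some $0<r_0<1$. By Lemma 5, $\psi(r_0)\neq0$. The function $\varphi=\partial_1\psi\,1_{\{|x|<r_0\}}$ belongs to $V$ and satisfies $\int\varphi\,d\sigma=0$ and $Q(\varphi)=0$.

Apply (6) to $\varphi+t\zeta$ with $\zeta\in C_c^\infty(D\setminus\Gamma)$. It follows that $\varphi$ is harmonic off $\Gamma$. Since $\varphi=0$ for $|x|>r_0$, it vanishes on both sides of the circle $|x|=r_0$. This contradicts $\Delta\psi\ne0$ near that circle.

So $\psi$ is strictly monotone in $r$ and has a zero in $(0,1)$. Hence $\mu\ne0$, and $w$ is the centred disk or the annulus. For the disk, $2r\psi_r=ar^2-m$ on $(\varepsilon,1)$, which forces $a\le m$.

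Now let $w$ be non-radial and normalized, and suppose $\mu=0$. By Lemma 3, $\psi_r$ changes sign at a point $x_0=e^{i\theta_0}$ with $0<\theta_0<\pi$, and $\nabla\psi(x_0)=0$. Every small arc $D\cap\partial B_s(x_0)$ meets $\Gamma$, because $\psi$ has opposite signs near its two ends. Thus, for every small $r$,
$$\sigma\big(D\cap B_r(x_0)\big)\ge\int_0^r\frac{ds}{Cs\ln(1/s)}=\infty .$$
This forces $b=\varphi(x_0)=0$ in (5). Hence $Q$ is finite and nonnegative on all of $V$.

Let $\zeta=(-\psi_\theta)_+\in V$. Testing the equation for $\psi_\theta$ with $(\zeta-s)_+$ and letting $s\downarrow0$ gives $Q(\zeta)=0$. So $\zeta$ minimizes $Q$ and is harmonic off $\Gamma$.

Since $\psi_r<0$ at the point $(1,0)$, there is a small ball centred on the positive real axis in which $\psi>0$. In this ball $\zeta$ is harmonic and vanishes on the lower half, so it vanishes identically. This contradicts the strict monotonicity in Lemma 3. ∎

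**Proof of Theorem 1(a).** The case $a\notin(0,1)$ was settled in Section 2. Otherwise $\mu\neq0$, so $\Gamma$ is compact and is a finite union of disjoint $C^{1,\vartheta}$ Jordan curves. By the involution we may assume $\mu>0$, so that $\bar A\subset D$.

Up to a smooth function, $\nabla\psi$ is the single layer potential with density $-n$, where $n$ is the outer normal of $A$. If $\Gamma\in C^{j,\vartheta}$, then $\nabla\psi\in C^{j,\vartheta}(\bar A)$. Hence $n=-\nabla\psi/|\nabla\psi|\in C^{j,\vartheta}$, and $\Gamma\in C^{j+1,\vartheta}$. Induction finishes the proof. ∎

## 4. Jacobi fields that vanish on the wall

**Lemma 7.** A Jacobi field that vanishes on a nonempty open set is zero. A nonzero Jacobi field in $V$ has at most two nodal domains.

*Proof.* A Jacobi field is harmonic off $\Gamma$. If it vanishes on an open set, it vanishes on a component of $D\setminus\Gamma$, and hence on the curves bounding that component. The equation then shows that it is harmonic across these curves, so it vanishes on the adjacent components. Repeating this proves the first claim.

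Suppose $\varphi\in V$ has three nodal domains $O_1,O_2,O_3$, and put $\varphi_j=\varphi1_{O_j}\in V$. Then $Q(\varphi_j)=Q(\varphi,\varphi_j)=0$, so $Q(\varphi_i,\varphi_j)=0$ for all $i,j$. In particular $\int\varphi_j^2d\sigma>0$, and so $\int\varphi_j\,d\sigma\ne0$.

Choose $t$ so that $\zeta=\varphi_1+t\varphi_2$ lies in the hyperplane $V_0=\{u\in V:\int u\,d\sigma=0\}$. By (6), $Q\ge0$ on $V_0$. Since $Q(\zeta)=0$, the functional $Q(\zeta,\cdot)$ vanishes on $V_0$. It also vanishes at $\varphi_3\notin V_0$, and hence on $V$. So $\zeta$ is a nonzero Jacobi field vanishing on $O_3$, a contradiction. ∎

**Proposition 8.** Let $w$ be normalized and non-radial. If $\varphi\in V$ is a Jacobi field and $\int\varphi\,d\sigma=\int x_2\varphi\,d\sigma=0$, then $\varphi=0$.

*Proof.* The parts of $\varphi$ that are even and odd in $x_2$ satisfy the same hypotheses, so we treat them separately.

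If $\varphi$ is odd, Lemma 7 shows that $x_2\varphi$ has one sign. Then $\int x_2\varphi\,d\sigma=0$ gives $\varphi=0$ on $\Gamma$. So $\varphi$ is harmonic in $D$, and therefore zero.

Suppose $\varphi$ is even and nonzero. It is harmonic and smooth near $\partial D$. We have $\varphi_r\not\equiv0$ on $\partial D$, since otherwise $\varphi$ would vanish near $\partial D$, contrary to Lemma 7. Green's formula gives
$$\int_{\partial D}\varphi_r=-\int\varphi\,d\sigma=0,\qquad \int_{\partial D}Z\varphi_r=Q(Z,\varphi)=0 .$$
Since $Z=\psi_r+2\mu$ on $\partial D$, it follows that
$$\int_0^\pi(\psi_r-c)\,\varphi_r\,d\theta=0\qquad\text{for every }c\in\mathbb R .\tag{7}$$

The function $\varphi_r$ takes both signs, so $\varphi$ has exactly one positive and one negative nodal domain. Suppose $\varphi_r$ had alternating strict signs at angles $0<\theta_1<\theta_2<\theta_3<\pi$. A path in one nodal domain would join $e^{i\theta_1}$ to $e^{i\theta_3}$. A path in the other would join $e^{i\theta_2}$ to $e^{-i\theta_2}$. These paths would have to cross, which is impossible.

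Hence there is $\theta_*$ such that $(\theta-\theta_*)\varphi_r$ has one sign on $(0,\pi)$. Take $c=\psi_r(e^{i\theta_*})$. By Lemma 3, the integrand in (7) has one sign and is not identically zero. This is a contradiction. ∎

## 5. Finiteness and stability

For a bounded open set $A$ with smooth boundary $\Gamma$, put
$$N_A(x)=-\frac1{2\pi}\int_A\ln|x-y|\,dy .$$
For small $\eta\in C^1(\Gamma)$, let $z_\eta(x)=x+\eta(x)n(x)$, and let $A_\eta$ be the perturbed set bounded by $z_\eta(\Gamma)$.

**Lemma 9.** The map $\eta\mapsto N_{A_\eta}\circ z_\eta$ is real-analytic from a neighbourhood of $0$ in $C^1(\Gamma)$ to $C^1(\Gamma)$. Its derivative at $0$ is
$$\eta\mapsto\eta\,\partial_nN_A-\frac1{2\pi}\int_\Gamma\ln|\cdot-y|\,\eta(y)\,ds_y ,$$
and the integral operator is compact on $C^1(\Gamma)$.

If $k(x,y;\xi)$ is real-analytic near $\bar A\times\bar A\times\{0\}$, then $(\eta,\xi)\mapsto\int_{A_\eta}k(z_\eta,y;\xi)\,dy$ is also analytic with values in $C^1(\Gamma)$.

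*Proof.* The divergence theorem gives
$$N_{A_\eta}(x)=-\frac1{4\pi}\int_{\partial A_\eta}\Big(\ln|x-y|-\frac12\Big)(y-x)\cdot n\,ds,\qquad
\nabla N_{A_\eta}(x)=\frac1{2\pi}\int_{\partial A_\eta}\ln|x-y|\,n\,ds .$$
Pulled back to $\Gamma$, the vector element $n\,ds$ is affine in $(\eta,\eta')$. Moreover,
$$\ln|z_\eta(x)-z_\eta(y)|=\ln|x-y|+\operatorname{Re}\log\Big(1+\frac{(\eta n)(x)-(\eta n)(y)}{x-y}\Big).$$
The complex difference quotient defines a bounded linear map $C^1(\Gamma)\to C(\Gamma\times\Gamma)$. So both $N_{A_\eta}\circ z_\eta$ and its tangential derivative $z_\eta'\cdot(\nabla N_{A_\eta})\circ z_\eta$ are convergent power series in $\eta$ with values in $C(\Gamma)$. This proves analyticity.

If $\varkappa$ is the curvature of $\Gamma$, then
$$\int_{A_\eta}f=\int_Af+\int_\Gamma\int_0^1f(y+t\eta n)(1+t\eta\varkappa)\,\eta\,dt\,ds .$$
This identity yields the formula for the derivative and the last assertion. Compactness holds because the single layer operator maps $C^{0,\vartheta}(\Gamma)$ to $C^{1,\vartheta}(\Gamma)$. ∎

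Now let $a$ be any real number, and let $\mathcal S_0$ be the set of normalized maximizers. By (C), $\mathcal S_0$ is compact in $L^1$ and $\mu$ is continuous on it.

Fix $1_A\in\mathcal S_0$ with $\mu>0$. Near $0\in C^1(\Gamma)\times\mathbb R$ define
$$\mathcal F(\eta,\nu)=\Big(G(1_{A_\eta}-a)\circ z_\eta-\mu-\nu,\ \ |A_\eta|-\pi m,\ \ \int_{A_\eta}x_2\Big)\in C^1(\Gamma)\times\mathbb R^2 .$$
Then $\mathcal F(0)=0$. By Lemma 9, $\mathcal F$ is analytic, and its derivative
$$\mathcal F'(0)(\eta,\nu)=\Big(-|\nabla\psi|\,\eta+G(\eta\,ds)-\nu,\ \int_\Gamma\eta,\ \int_\Gamma x_2\eta\Big)$$
is a Fredholm operator.

**Lemma 10.** The kernel of $\mathcal F'(0)$ has dimension at most one. If $A$ is non-radial, every nonzero element of the kernel has $\nu\ne0$. If $A$ is the centred disk, the kernel is contained in $\mathbb R(\cos\theta,0)$.

*Proof.* Let $A$ be non-radial and let $(\eta,0)$ be in the kernel. Then $\varphi=G(\eta\,ds)\in V$ equals $|\nabla\psi|\eta$ on $\Gamma$, so $\eta\,ds=\varphi\sigma$. Proposition 8 gives $\varphi=0$, and so $\eta=0$. Hence $(\eta,\nu)\mapsto\nu$ is injective on the kernel.

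For the centred disk, the condition $\int\eta=0$ removes the zero Fourier mode and forces $\nu=0$. On the modes $\cos j\theta$ and $\sin j\theta$ with $j\ge1$, the first component acts as multiplication by
$$\frac\varepsilon2\Big(\frac{1-m^j}{j}-(1-a)\Big).$$
Since $a\le m$, this is negative for $j\ge2$. The condition $\int x_2\eta=0$ removes $\sin\theta$. ∎

**Lemma 11.** One of the following holds.

* (I) For some integer $q\ge1$, $\|u\|^q\le C\|\mathcal F(u)\|$ for all small $u=(\eta,\nu)$.
* (II) There is an analytic arc $u(t)$ with $u(0)=0$, $u'(0)\neq0$ and $\mathcal F(u(t))=0$.

*Proof.* If the kernel is trivial, $\mathcal F'(0)$ is bounded below and (I) holds with $q=1$.

Otherwise let the kernel be $\mathbb Re$. Write $u=te+y$ with $y$ in a closed complement, and let $\Pi$ be a bounded projection onto the range of $\mathcal F'(0)$. The implicit function theorem solves $\Pi\mathcal F(te+y)=0$ by an analytic function $y(t)$ with $y(0)=y'(0)=0$. Moreover,
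$$\|y-y(t)\|\le C\|\mathcal F(te+y)\| .$$
Let $f(t)=\mathcal F(te+y(t))$. If $f\equiv0$, then (II) holds. If not, analyticity gives $q$ with $|t|^q\le C\|f(t)\|\le C\|\mathcal F(te+y)\|$, and (I) follows. ∎

**Proof of Theorem 1(b).** By (C) and Lemma 5, every element of $\mathcal S_0$ close to $1_A$ has the form $1_{A_\eta}$ and gives a small zero of $\mathcal F$. So (I) implies that $1_A$ is isolated in $\mathcal S_0$.

Suppose (II) holds, and put $A_t=A_{\eta(t)}$. The function $G(1_{A_t}-a)$ equals $\mu+\nu(t)$ on $\partial A_t$. Hence
$$\frac d{dt}F(1_{A_t})=(\mu+\nu(t))\,\frac d{dt}|A_t|=0 .$$
For small $t$, the $1_{A_t}$ are therefore distinct maximizers with multipliers $\mu+\nu(t)>0$. Lemma 10 now gives two conclusions.

* If $A$ is non-radial, the arc lies in $\mathcal S_0$ and $\nu'(0)\neq0$.
* If $A$ is the centred disk, the centroid moves along the real axis with nonzero speed. So one half of the arc consists of non-radial elements of $\mathcal S_0$.

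Let $\mathcal P$ be the set of non-isolated points of $\mathcal S_0$ with $\mu>0$. It is compact, because $\mu$ never vanishes on $\mathcal S_0$. Alternative (II) holds at each point of $\mathcal P$, and the arcs or half-arcs just described lie in $\mathcal P$. Thus $\mu|_{\mathcal P}$ has no extremum at a non-radial point.

If $\mathcal P$ were nonempty, both the maximum and the minimum of $\mu|_{\mathcal P}$ would be attained at the centred disk. Then $\mu$ would be constant on $\mathcal P$, so $\mathcal P$ could contain no non-radial point. This contradicts the second conclusion above.

Hence $\mathcal P$ is empty. The involution treats the case $\mu<0$. The compact set $\mathcal S_0$ is therefore discrete, and so finite. ∎

Since (II) produces infinitely many elements of $\mathcal S_0$, it follows that **(I) always holds**.

**Proof of Theorem 1(c).** Write $\mathcal D(w)=\max F-F(w)$. By (b), (C), rotation invariance and the involution, it suffices to consider $w\in\mathcal K$ in a small $L^1$ neighbourhood of a fixed $1_A\in\mathcal S_0$ with $\mu>0$.

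For such $w$, the function $v_w$ is $C^1(\bar D)$-close to $\psi+\mu$. So there is $\mu'$ close to $\mu$ such that $A'=\{v_w>\mu'\}$ has area $\pi m$. Rotate $w$ and $A'$ together so that $\int_{A'}x_2=0$. If $A$ is non-radial, a small rotation suffices. If $A$ is radial, every rotation preserves closeness.

Because $\nabla\psi\neq0$ on $\Gamma$, we have $A'=A_\eta$ with $\eta$ small in $C^1$. For the same reason $|\{|v_w-\mu'|<t\}|\le Ct$ for all $t>0$, uniformly in $w$.

Put $E=\|1_{A'}-w\|_1$. By convexity of $F$, for every $t>0$,
$$\mathcal D(w)\ge F(1_{A'})-F(w)\ge\int(v_w-\mu')(1_{A'}-w)=\int|v_w-\mu'|\,|1_{A'}-w|\ge t(E-Ct).$$
Thus $E\le C\mathcal D(w)^{1/2}$.

Since $v_w=\mu'$ on $\partial A'$,
$$\mathcal F(\eta,\mu'-\mu)=\big(G(1_{A'}-w)\circ z_\eta,\,0,\,0\big).$$
The norm of the right side is at most $C\|1_{A'}-w\|_3\le CE^{1/3}$. By (I),
$$\|w-1_A\|_1\le E+C\|\eta\|_{C^1}\le CE^{1/(3q)}\le C\mathcal D(w)^{1/(6q)} .\qquad∎$$

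**Proof of Theorem 1(d).** Let $r=\|\omega(0)-\omega_*\|_p\le1$. For each $t$, let $\tilde\omega(t)\in K_\lambda$ be the patch on a set of area $1/\lambda$ where $\omega(t)$ takes its largest values. Denote decreasing rearrangement by $\sharp$. It is a contraction in $L^p$ [13], so
$$\|\omega(t)-\tilde\omega(t)\|_p=\|\omega(0)^\sharp-\omega_*^\sharp\|_p\le r .$$

The functional $\mathcal E$ is conserved, and it is Lipschitz on bounded subsets of $L^p$. Hence $\max\mathcal E-\mathcal E(\tilde\omega(t))\le Cr$. Part (c) and the bound $0\le\tilde\omega\le\lambda$ give
$$\operatorname{dist}_{L^p}(\omega(t),\mathcal S)\le Cr^{\gamma/p}\qquad\text{for all }t\ge0 .$$
The finitely many orbits in $\mathcal S$ are compact and disjoint, and $\omega$ is continuous in $L^p$. For small $r$, the nearest orbit is therefore always that of $\omega_*$. ∎

## 6. The radial regimes and non-uniqueness

**Proof of Theorem 2(a).** If $\kappa>1$, then $a>m$. The centred disk is then not a maximizer, by Proposition 6, or by Section 2 if $a\ge1$.

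The centred disk minimizes $\int|x|^2\rho$ on $K_\lambda$. For the remaining assertion it therefore suffices to treat $\kappa=1$.

Let $k(r)=-\ln r+r^2/2$. Since $\int|x|^2\rho-|M_1|^2=\frac12\iint|x-y|^2\rho(x)\rho(y)$, formula (2) becomes
$$4\pi\mathcal E(\rho)=\iint k(|x-y|)\rho(x)\rho(y)-\sum_{n\ge2}\frac{|M_n|^2}n .$$
The function $k$ is convex, and it decreases on $(0,1]$. For $\lambda\ge17$ we have $2\varepsilon<0.274$, and so
$$k(2\varepsilon)>1.33>2-\ln2=k(2).$$
Thus the nonincreasing function $\tilde k(r)=k(\min\{r,2\varepsilon\})$ equals $k$ on $(0,2\varepsilon]$ and is strictly larger than $k$ on $(2\varepsilon,2]$.

Let $\rho=\lambda1_A$ be a maximizer and let $\rho_0$ be the centred disk. Riesz's inequality gives
$$4\pi\mathcal E(\rho)\le\iint\tilde k(|x-y|)\rho(x)\rho(y)\le\iint\tilde k(|x-y|)\rho_0(x)\rho_0(y)=4\pi\mathcal E(\rho_0).$$
Equality must hold throughout, so $\operatorname{diam}A\le2\varepsilon$ and $M_2=0$. Since $|A|=\pi\varepsilon^2$, the equality case of the isodiametric inequality shows that $A$ is a disk. Its centre $X$ satisfies $X^2=M_2=0$. ∎

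*Remark.* Some lower bound on $\lambda$ is necessary. Let $a=m$ and $T(s)=\min\{(1-m)s,\,m(1-s)\}$. Then
$$F(\text{disk})=\frac\pi8\int_0^1T(s)^2\frac{ds}s,\qquad F(\text{annulus})=\frac\pi8\int_0^1T(1-s)^2\frac{ds}s .$$
If $\lambda<2/\pi$, then $m>1/2$ and $T(1-s)>T(s)$ on $(0,1/2)$. So the annulus has larger energy than the disk at $\Omega=1/(2\pi)$.

**Proof of Theorem 2(c).** The hypothesis says that $a\ge4\varepsilon$, and we may assume $a<1$. The Poisson kernel is at most $1/(\pi|x-y|)$. By (1), for $x\in\partial D$,
$$\psi_r(x)=\frac a2-\int_A\frac{1-|y|^2}{2\pi|x-y|^2}\,dy\ge\frac a2-2\varepsilon\ge0 .$$
By Lemma 3, the maximizer is radial. Since $a>m$, Proposition 6 shows that it is the annulus. ∎

**Proof of Theorem 2(d).** Fix $m$. Let $T_\pm$ be the set of $a\in[0,1]$ for which some maximizer has $\pm\mu>0$. Since $\mu$ never vanishes, these sets cover $[0,1]$, and by (C) they are closed.

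By Section 2, $0\in T_+\setminus T_-$ and $1\in T_-\setminus T_+$. So the two sets meet at some $a\in(0,1)$. A maximizer with $\mu>0$ is compactly contained in $D$, and one with $\mu<0$ contains a collar of $\partial D$. ∎

## 7. Proof of Theorem 2(b)

Assume that $\kappa>1$ and that $\delta$ is small. Then $\varepsilon<\delta$ and $0<a<\delta^2$. All constants in this section are absolute. Put
$$d(x)=1-|x|^2,\qquad\Lambda=\ln(1/\delta),\qquad I(\rho)=4\pi\mathcal E(\rho)-\kappa=2\pi\int\rho\,G\rho-\kappa\int d(x)\rho(x)\,dx .$$
Let $\rho=\lambda1_A$ be a normalized maximizer.

### Step 1. Uniform concentration

Compare $\rho$ with the disk of radius $\varepsilon$ centred at a point where $d=1/\kappa$. This disk lies in $D$ when $\delta<1/2$. The mean value property gives
$$I(\rho)\ge\Lambda-\tfrac34+\tfrac a2 .\tag{8}$$

Let $u=2\pi G\rho$ and $\Phi=2u-\kappa d=4v_w/\varepsilon^2$. Then $A=\{\Phi>\tilde\mu\}$ with $\tilde\mu=4\mu/\varepsilon^2$. Talenti's bound on the set $\{v_w>\mu_+\}\subset A$ gives $\Phi\le\tilde\mu_++1$. On the other hand, $\int\Phi\rho\ge2I(\rho)\ge2\Lambda-\frac32$. Hence $\tilde\mu\ge2\Lambda-\frac52$.

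Let $x\in A$ and $t=\kappa d(x)$. Using $|1-x\bar y|\le d(x)+|x-y|$, Jensen's inequality and (1), we get
$$\frac t2-\frac54\le u(x)-\Lambda\le\int\ln\Big(\delta+\frac{t\varepsilon}{|x-y|}\Big)\rho(y)\,dy\le\ln(\delta+2t).\tag{9}$$
Therefore $C^{-1}\le t\le C$.

By (1), the positive part of the logarithm in (9) has $\rho$-integral at most $\delta+2t\le C$. If $\rho$ had mass at least $1/2$ outside $B_{L\varepsilon}(x)$, then for large $L$ we would obtain
$$-\tfrac54\le C+\tfrac12\ln(\delta+C/L).$$
This is false for a large absolute constant $L$ and small $\delta$. So every ball $B_{L\varepsilon}(x)$ with $x\in A$ carries mass greater than $1/2$. Any two such balls meet, and hence $\operatorname{diam}A\le2L\varepsilon$.

### Step 2. Rescaling

Write $A=X+\varepsilon U$. Then $U\subset B_{2L}$, $|U|=\pi$ and $\int_Uy=0$. Define
$$d=1-X^2,\qquad\tau=\kappa d,\qquad\alpha=\frac{\varepsilon X}d,\qquad\beta=\frac{\varepsilon^2}d,\qquad\xi=(\alpha,\beta,a).$$
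By Step 1, $C^{-1}\le\tau\le C$ and $|\xi|\le C\delta$. Introduce
$$k_\xi(y,y')=\ln\frac{|1-\alpha(y+\bar y')-\beta y\bar y'|}{|y-y'|},$$
$$J_\xi(U)=\frac1{\pi^2}\iint_{U\times U}k_\xi+\frac a\pi\int_U|y|^2,\qquad
P_{U,\xi}(y)=\frac2{\pi^2}\int_Uk_\xi(y,y')\,dy'+\frac a\pi|y|^2 .$$
The first variation of $J_\xi$ is the integral of $P_{U,\xi}$ against the normal velocity of $\partial U$. Direct substitution gives
$$I(\rho)=\Lambda+\ln\tau-\tau+J_\xi(U),\tag{10}$$
$$\tfrac1\pi\Phi(X+\varepsilon y)=P_{U,\xi}(y)+\tfrac2\pi\delta Xy_1+\text{const}.\tag{11}$$

Take any sequence of parameters and maximizers with $\delta\to0$. By (8) and (10),
$$J_0(U)\ge\tfrac14+(\tau-1-\ln\tau)-o(1).$$
Riesz's inequality gives $J_0\le1/4$, so $\tau\to1$. Its equality case shows that every weak-* limit of $1_U$ is $1_{B_1}$.

Consequently $P_{U,\xi}+\frac2\pi\delta Xy_1\to\frac4\pi N_{B_1}$ in $C^1(\bar B_{2L+1})$. The limit is radial, with negative radial derivative away from the origin, and it vanishes on $\partial B_1$. By (11), $U$ is a superlevel set of the converging function, and its area is $\pi$.

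It follows that $U=(B_1)_\eta$, and that there are $\nu\in\mathbb R$ and $\ell\in\mathbb R^2$ with
$$P_{U,\xi}\circ z_\eta-\nu-\ell\cdot z_\eta=0,\qquad|U|=\pi,\qquad\int_Uy=0 .\tag{12}$$
Moreover $\|\eta\|_{C^1}+|\nu|+|\ell|+|\tau-1|\to0$. Since the sequence was arbitrary, this convergence is uniform as $\delta\to0$.

### Step 3. The shape is determined by the centroid

Regard (12) as a system for $(\eta,\nu,\ell)\in C^1(\partial B_1)\times\mathbb R\times\mathbb R^2$, with $\xi$ a free parameter. By Lemma 9 the system is analytic. At $\xi=0$ it has the solution $0$, and the linearization there is Fredholm of index zero.

The linearization of $P_{U,0}\circ z_\eta$ multiplies the Fourier modes of order $j\ge1$ by $\frac2\pi(\frac1j-1)$. For an element of the kernel, the constraints remove the modes $0$ and $1$ of $\eta$. The first equation then gives $\nu=0$, $\ell=0$ and $\eta=0$. So the linearization is invertible. For small $\xi$, system (12) therefore has a unique small solution, and it is analytic in $\xi$. Call the corresponding set $U_\xi$.

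By the mean value property,
$$P_{B_1,\xi}(e^{i\theta})=\frac a\pi+\frac2\pi\ln|1-\alpha e^{i\theta}|=\frac a\pi-\frac{2\alpha}\pi\cos\theta-\frac{\alpha^2}\pi\cos2\theta+O(|\alpha|^3).$$
So $(\eta,\nu,\ell)=\big(0,\frac a\pi,(-\frac{2\alpha}\pi,0)\big)$ solves (12) up to the error $-\frac{\alpha^2}\pi\cos2\theta+O(|\alpha|^3)$. The linearization at this point differs by $O(|\xi|)$ from the one above, whose multiplier on mode $2$ is $-1/\pi$. Hence
$$\eta=-\alpha^2\cos2\theta+O(\alpha^2|\xi|)\quad\text{in }C^1 .\tag{13}$$

The function $W(\xi)=J_\xi(U_\xi)$ is analytic, by the first variation formula. It is even in $\alpha$, by the symmetry $y\mapsto-y$ and local uniqueness.

The functional $J_\xi(U)-\nu|U|-\ell\cdot\int_Uy$ is stationary at $U_\xi$, and $B_1$ has the same area and centroid as $U_\xi$. Taylor's formula and (13) give $W(\xi)-J_\xi(B_1)=O(\alpha^4)$. Since $J_\xi(B_1)=\frac14+\frac a2$, we conclude that
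$$W(\xi)=\tfrac14+\tfrac a2+\alpha^4W_1(\alpha^2,\beta,a),\tag{14}$$
where $W_1$ is analytic near $0\in\mathbb R^3$.

### Step 4. The centroid is unique

We use the variable $s=X^2$, in which the degeneracy at $\kappa=1$ disappears. Consider the interval
$$\mathcal T=\{s\ge0:\ \tfrac12\le\kappa(1-s)\le2\}.$$
For $s\in\mathcal T$ put $d=1-s$, $\alpha=\varepsilon\sqrt s/d$ and $\beta=\varepsilon^2/d$. For small $\delta$, the set $\sqrt s+\varepsilon U_\xi$ lies in $D$, so it defines an admissible patch. By (10) and (14), its value of $I$ is a constant independent of $s$ plus
$$h(s)=\ln(1-s)+\kappa s+\alpha^4W_1(\alpha^2,\beta,a).$$

By Steps 2 and 3, every normalized maximizer belongs to this family, with $\kappa(1-s)$ close to $1$. Its parameter $s$ must maximize $h$ on $\mathcal T$.

On $\mathcal T$ we have $\varepsilon/d\le2\delta$, so $\alpha^2=O(\delta^2s)$. For $j=1,2$, the $j$-th derivatives of $\alpha^2$ and $\beta$ with respect to $s$ are $O(\delta^2d^{-j})$. Thus
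$$h'(s)=\kappa-\frac{1+O(\delta^4s)}d,\qquad h''(s)=-\frac{1+O(\delta^4)}{d^2}<0 .$$
So $h$ has only one maximum point, and the normalized maximizer is unique.

The maximum point is not $s=0$, since in that case $h'(0)=\kappa-1>0$. It is therefore interior to $\mathcal T$, and the maximizer is non-radial. The equation $h'(s)=0$ reads
$$\tau=\kappa(1-s)=1+O(\delta^4s).$$
Equivalently, $\kappa-1=s\,(\kappa+O(\delta^4))$, which is the stated formula for $X^2$. Substituting $\alpha=\delta X/\tau$ into (13) gives the expansion of $\eta$. ∎
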